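\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\vir}{\mathrm{vir}}
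\newcommand{\BM}{\mathrm{BM}}
\newcommand{\CY}{\mathtt{CY}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tot}{Tot}

\title{Stable Pairs Count Smooth Curves\\ on Calabi--Yau $4$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpov and Thimm proved the Gromov--Witten/Pandharipande--Thomas correspondence for Calabi--Yau $4$-folds in genus $0$ and $1$. These are the genera seen by a single $4$-fold, while a family of $4$-folds also sees curves of higher genus.

We prove a correspondence in higher genus over the locus of reduced cycles. After a versal deformation, the stable pair class is, up to universal signs, the fundamental class of the closure of the locus of smooth curves. This holds in every genus for curves whose points have multiplicity at most $15$. For irreducible curves it holds up to genus $43$ with no condition on the singularities. In particular, the contribution of an isolated singular curve is an actual number of smooth curves.

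The main step is an inequality between the $\delta$-invariant of a curve singularity in $\bC^4$ and the codimension of its stratum. The inequality fails in multiplicity $31$. Cycles with multiple components are not treated.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Curve Counting in Higher Genus}

\subsubsection{}
On a Calabi--Yau $4$-fold $X$, stable maps of genus $g$ have virtual dimension $1-g$. Stable pairs $\cO_X\to F$ \cite{PT} with $\chi(F)=n$ have virtual dimension $n$, with the virtual class of \cite{BJ,OT}. Thus only rational and elliptic curves are counted on $X$. Klemm and Pandharipande \cite{KP} extracted conjecturally integral invariants from these counts, and Cao, Maulik and Toda \cite{CMT} conjectured how they determine the stable pair invariants.

Karpov and Thimm \cite{KT} proved both conjectures. They adapt Pardon's Grothendieck group of $1$-cycles \cite{Pa} to Calabi--Yau $4$-folds and find generators for it in degrees $0$, $1$ and $2$.

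\subsubsection{}
For a family $X\to B$ over a base of dimension $b$, the two virtual dimensions become $b+1-g$ and $b+n$. So curves of every genus appear, and they correspond to the negative degrees of Pardon's group. A first instance is the genus $2$ theory of holomorphic symplectic $4$-folds \cite{COT}.

The conjectures of \cite{CMT,COT} come from the expectation that stable pairs count the smooth curves of an ideal geometry. We ask whether this is true in higher genus.

\subsubsection{}\label{intro:obstacle}
Singular curves are an obstacle, even when there are no multiple covers. Consider an irreducible curve $C$ of geometric genus $h$ and total $\delta$-invariant $\delta$. Suppose that keeping its singularities imposes $c$ conditions on the normalization map. In a sufficiently general family, such curves move in dimension $b+1-h-c$. They support stable pairs with $\chi=1-g$ whenever $g\leq h+\delta$. A dimension count therefore removes them from the theory only if
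\begin{equation}\label{eq:basic}
 c>\delta .
\end{equation}
On a $3$-fold the expected dimension is independent of the genus, and one needs only $c>0$. The inequality \eqref{eq:basic} is false in general. Its failure is the mechanism behind Mumford's non-smoothable curves \cite{Mum}; see \cite{St} for a recent account.

\subsection{Theorems \& Techniques}

\subsubsection{}
Let $X\to B$ be a holomorphic family of Calabi--Yau $4$-folds, not necessarily proper, over a complex manifold of dimension $b$. Write $\cZ(X/B)$ for the space of compact $1$-cycles in its fibres and
\[
 \rho\colon P_n(X/B)\to\cZ(X/B)
\]
for the support map on stable pairs. A nonzero cycle is \emph{reduced} if all its components have multiplicity one. We identify it with the reduced curve $C\subset X_o$, where $o\in B$.

\begin{definition}\label{def:main}
A reduced cycle $C\subset X_o$ is \emph{versal} if the Kodaira--Spencer map
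\[
 T_oB\to H^1(C,T_{X_o}|_C)
\]
is surjective. It is \emph{$n$-admissible} if at least one of the following holds:
\begin{enumerate}[(a)]
\item every point of $C$ has multiplicity at most $15$;
\item $C$ has at most $n+43$ irreducible components.
\end{enumerate}
\end{definition}

Versality and admissibility are open conditions. A \emph{topological type} $\tau$ is a finite multiset of genera $g_i$, and we put $\chi(\tau)=\sum(1-g_i)$. Let $S_\tau$ be the locus of versal cycles which are smooth curves of type $\tau$.

\begin{theorem}\label{thm:main}
There are signs $\epsilon_\tau=\pm1$, depending only on $\tau$, with the following property. For every family $X\to B$ and every $n\in\bZ$, the equality
\begin{equation}\label{eq:main}
 \rho_*\big[P_n(X/B)\big]^{\vir}=\sum_{\chi(\tau)=n}\epsilon_\tau\,\big[\overline{S_\tau}\big]
\end{equation}
holds in the integral Borel--Moore homology of the open set of versal $n$-admissible cycles.
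\end{theorem}

Versality costs nothing in Pardon's framework. Every curve enumeration problem supported on reduced cycles can be represented in a family which is versal in a set of auxiliary directions. Formula \eqref{eq:main} then computes the stable pair invariant of every problem supported on $n$-admissible cycles; see Theorem~\ref{thm:universal}.

\subsubsection{}
The right side of \eqref{eq:main} is a Gromov--Witten class. Let $\overline{\cM}{}^{\,\mathrm{main}}_g(X/B)$ be the closure, in the space of connected stable maps of genus $g$, of the maps with smooth domain. Its fundamental class is the Gromov--Witten class without the contributions of contracted components. It is a reduced class in the sense introduced by Zinger \cite{Zi} in genus one. Write $\rho_{\mathrm{GW}}$ for the support map on stable maps.

\begin{corollary}[Reduced GW/PT correspondence]\label{cor:gwpt}
For $0\leq g\leq43$, on the open set of versal irreducible reduced cycles,
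\[
 \rho_*\big[P_{1-g}(X/B)\big]^{\vir}
 =\epsilon_g\,(\rho_{\mathrm{GW}})_*\big[\overline{\cM}{}^{\,\mathrm{main}}_g(X/B)\big].
\]
The same holds for every $g$ on the open subset where all points have multiplicity at most $15$.
\end{corollary}

The contribution of an isolated point of a moduli space of sheaves on a Calabi--Yau $4$-fold is a Hopf index, which can have either sign or vanish \cite{KORT}. For curves we obtain an enumerative meaning, and with it a fixed sign.

\begin{corollary}\label{cor:count}
Let $g\geq1$ and $b=g-1$, and let $C$ be an irreducible reduced cycle which is isolated in $\cZ(X/B)$. Suppose that $g\leq43$, or that all points of $C$ have multiplicity at most $15$. Then the contribution of $C$ to $\rho_*[P_{1-g}(X/B)]^{\vir}$ is $\epsilon_g$ times the number of smooth curves of genus $g$ near $C$ in a general member of a versal deformation of the family.
\end{corollary}

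This is a $4$-fold analogue of the results of Fantechi--G\"ottsche--van Straten \cite{FGS} and Shende \cite{Sh}, which identify sheaf counts on a locally planar curve with multiplicities of Severi strata.

\subsubsection{}
We do not look for generators of Pardon's group in negative degrees. We prove \eqref{eq:basic} instead, for all singularities in $\bC^4$ of multiplicity at most $15$.

A union of $m$ smooth branches in $\bC^4$ is an $m$-tuple of arcs in $\bC^3$. Its $\delta$-invariant is the order of contact with the ideal generated by the alternating polynomials, whose planar version appears in Haiman's work \cite{Ha}. We add the arcs one at a time. Each step is controlled by the fact that an ideal of colength at most $14$ in three variables has log canonical threshold at least $1$.

The use of contact loci follows Musta\c{t}\u{a} \cite{Mus}, and the degeneration to monomial ideals follows \cite{dFEM}. Singular branches are twisted arcs in the sense of \cite{DL,Ya}, and we reduce them to ordinary arcs by a base change. We give direct proofs of everything we need about arcs.

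\subsubsection{}
These results fall short of a complete correspondence in all genera, in three ways.
\begin{itemize}
\item We say nothing about cycles with multiple components. In genus $0$ and $1$ these are treated in \cite{KT}, so Theorem~\ref{thm:main} does not contain the main theorem of that paper.
\item The inequality \eqref{eq:basic} fails for $31$ general branches through a point; see \S\ref{sec:limit}. We do not know the exact threshold between $16$ and $31$, nor the contribution of such curves.
\item We do not compute the signs $\epsilon_\tau$, which depend on the orientation conventions.
\end{itemize}

\subsubsection{Plan of the Paper}
In \S\ref{sec:background} we state the results that we quote. In \S\ref{sec:versal} we construct versal families. The local inequality is proved in \S\ref{sec:arcs}, and \S\ref{sec:dimension} turns it into a dimension estimate on the cycle space. The theorem and its corollaries are proved in \S\ref{sec:proof}.

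\section{Background}\label{sec:background}

\subsection{Families and Cycles}

\subsubsection{}
A \emph{family} is a separated holomorphic submersion $X\to B$ of relative dimension $4$ with a nowhere vanishing relative volume form. The base is a complex manifold unless we say otherwise. In \S\ref{sec:versal} and \S\ref{sec:universal} we also use finite simplicial complexes as bases, in the sense of \cite{Pa} and \cite[\S2.1]{KT}.

The reduced cycles form an open subset of $\cZ(X/B)$. On this subset, the number of irreducible components and the largest multiplicity of a point are upper semicontinuous. The singular curves form a closed analytic subset. In particular, $n$-admissibility is an open condition.

\subsubsection{}
Let $C\subset X_o$ be a reduced curve. We write $\nu\colon\Sigma\to C$ for its normalization, which may be disconnected, and $f\colon\Sigma\to X_o$ for the induced map. A singular point $q$ has $r_q$ branches, multiplicity $m_q\geq\max(2,r_q)$, and $\delta$-invariant $\delta_q=\dim(\nu_*\cO_\Sigma/\cO_C)_q$. Then
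\begin{equation}\label{eq:chi}
 \chi(\cO_C)=\chi(\cO_\Sigma)-\sum_q\delta_q .
\end{equation}

If a stable pair $\cO_{X_o}\to F$ has the reduced cycle $C$, then $\cO_C$ is a subsheaf of $F$ of finite colength \cite[\S1]{PT}. Hence
\begin{equation}\label{eq:pairchi}
 \chi(\cO_C)\leq\chi(F),\qquad\text{with equality only for }F=\cO_C.
\end{equation}

\subsection{Virtual Classes of Stable Pairs}

\subsubsection{}
Karpov \cite{Ka1,Ka2} constructs canonical orientations and relative Borisov--Joyce classes
\[
 \big[P_n(X/B)\big]^{\vir}\in H^{\BM}_{2n}\big(P_n(X/B)/B;\bZ\big);
\]
see also \cite[\S3.2]{KT}. Over a complex manifold of dimension $b$, this group is $H^{\BM}_{2n+2b}(P_n(X/B);\bZ)$. We use three properties.
\begin{enumerate}[(P1)]
\item The map $\rho$ is proper. Over a compact set of cycles, $P_n(X/B)$ is empty for $n\ll0$.
\item The classes are compatible with base change and with restriction to open subsets of $X$.
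\item Where $P_n(X/B)$ is smooth of dimension $b+n$, the virtual class is the fundamental class times a locally constant sign.
\end{enumerate}

\subsubsection{}
Property (P3) is read off from the local model of \cite{BJ}. There $P_n(X/B)$ is the zero locus of an isotropic section $s$ of an orthogonal bundle $E$ of rank $2k$, on a manifold of dimension $b+n+k$. The virtual class is the localized Euler class of the projection $s^+$ of $s$ to a maximal positive definite real subbundle.

If the zero locus is smooth of codimension $k$, then the image of $ds$ is a maximal isotropic subspace. It meets the negative definite complement only in zero. So $s^+$ is transverse, which gives (P3).

\subsection{Regluing Deformations}

The following is established in \cite[\S\S2.2--2.3 and \S\S4.1--4.5]{KT}, following \cite[\S5]{Pa}. The vector space $\cV$ consists of divergence-free vector fields defined on punctured neighbourhoods of controlling divisors.

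\begin{proposition}[Karpov--Thimm]\label{prop:reglue}
Let $X\to B$ be a family over a finite simplicial complex. Let $K\subset\cZ(X/B)$ be a compact subanalytic set of reduced cycles which maps injectively to $B$. After subdividing $B$ and shrinking $X$ around the curves in $K$, there is a complex vector space $\cV$ with the following properties.
\begin{enumerate}[(a)]
\item For each $C\subset X_o$ in $K$ there is a surjection $\cV\to H^1(C,T_{X_o}|_C)$.
\item Each finite-dimensional subspace $V\subset\cV$ defines a family $X'\to B\times\Delta$, where $\Delta\subset V$ is a small ball. This family is holomorphic in $\Delta$ and restricts to $X$ over $B\times\{0\}$. Its Kodaira--Spencer map in the direction of $V$ is the restriction of the map in \textup{(a)}.
\end{enumerate}
\end{proposition}

If $K$ is one cycle and $B$ is a germ of a complex manifold, the construction needs no bump functions on $B$. The family $X'\to B\times\Delta$ is then holomorphic.

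\section{Versal Families}\label{sec:versal}

\subsection{Openness}

\subsubsection{}
Consider a family $X\to B\times\Delta$, where $B$ is a finite simplicial complex and $\Delta$ is a complex manifold in which the family is holomorphic. A reduced cycle over $(o,v)$ is \emph{$\Delta$-versal} if it is versal for the slice over $\{o\}\times\Delta$. When $B$ is a point, this is Definition~\ref{def:main}.

Reduced curves do not vary flatly over the cycle space, so we pass through stable pairs to prove openness.

\begin{lemma}\label{lem:open}
The $\Delta$-versal cycles form an open set.
\end{lemma}

\begin{proof}
Write $T$ for the vertical tangent bundle. For a stable pair $\cO\to F$, the Kodaira--Spencer class gives a map $T_v\Delta\to H^1(F\otimes T)$. The sheaves have one-dimensional support, so $H^1$ commutes with base change. Thus the pairs for which this map is not surjective form a closed subset $D_n\subset P_n$.

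Let $C$ be a reduced cycle. If it is not $\Delta$-versal, then the pair $\cO\to\cO_C$ lies in $D_n$ for $n=\chi(\cO_C)$. If it is $\Delta$-versal, then no pair over $C$ lies in any $D_n$, because $H^1(T|_C)\to H^1(F\otimes T)$ is surjective.

The number $\chi(\cO_C)$ is locally bounded above by the number of components, and below by (P1). Locally, the cycles which are not $\Delta$-versal therefore form a finite union of the sets $\rho(D_n)$. These are closed since $\rho$ is proper.
\end{proof}

\subsection{Versal Representatives}

\subsubsection{}
Recall that Pardon's group of curve enumeration problems is
\[
 H^*_c(\cZ/\CY_4)=\varinjlim_{X\to B}H^*_c(\cZ(X/B)/B),
\]
where the colimit runs over families over finite simplicial complexes \cite[\S3.1]{KT}. Let $\cZ_{(n)}$ be the open locus of $n$-admissible cycles. Admissibility depends only on the curve, so $H^*_c(\cZ_{(n)}/\CY_4)$ is defined in the same way.

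\begin{proposition}\label{prop:versalrep}
Every class in $H_c^*(\cZ_{(n)}/\CY_4)$ is represented in a family $X\to B\times\Delta$, with $\Delta$ a complex ball, by a class supported on $\Delta$-versal cycles.
\end{proposition}

\begin{proof}
By Pardon's graph trick \cite[Lemma 5.14]{Pa}, the class has a representative supported on a compact subanalytic set $K$ which maps injectively to the base. Apply Proposition~\ref{prop:reglue}.

For each $C\in K$, choose a finite-dimensional subspace $V_C\subset\cV$ which surjects onto $H^1(C,T|_C)$. By Lemma~\ref{lem:open}, the same subspace works for all cycles near $C$. Finitely many such neighbourhoods cover $K$, and we let $V$ be the sum of the corresponding subspaces. Pushing forward along $B\times\{0\}\subset B\times\Delta$ does not change the class in the colimit.
\end{proof}

\section{Arcs and the \texorpdfstring{$\delta$}{delta}-Invariant}\label{sec:arcs}

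This section is local. Let $\cA=\bC[[t]]^3$ be the space of formal arcs in $\bC^3$, with coordinates $y=(y_1,y_2,y_3)$ on $\bC^3$. A \emph{cylinder} in $\cA^m$ is the preimage of a constructible subset of $(\cA/t^M\cA)^m$ for some $M$. Its codimension is the codimension of that subset.

\subsection{Contact with a Short Subscheme}

\subsubsection{}
The number $15$ comes from the following count.

\begin{lemma}\label{lem:fifteen}
Give $y_1,y_2,y_3$ positive weights $w_1,w_2,w_3$. Then at least $15$ monomials have weight at most $w_1+w_2+w_3$.
\end{lemma}

\begin{proof}
We may assume $w_1\leq w_2\leq w_3$. The fourteen monomials
\[
 1,\ \ y_1,\ y_2,\ y_3,\ \ y_1^2,\ y_1y_2,\ y_2^2,\ y_1y_3,\ y_2y_3,\ \
 y_1^3,\ y_1^2y_2,\ y_1y_2^2,\ y_1^2y_3,\ y_1y_2y_3
\]
always qualify. If $w_3\leq w_1+w_2$, then $y_3^2$ qualifies as well. Otherwise $4w_1\leq w_1+w_2+w_3$, and $y_1^4$ qualifies.
\end{proof}

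\subsubsection{}

\begin{lemma}\label{lem:contact}
Let $I\subset\bC[[t]][y]$ be an ideal. Suppose that its image $\fa\subset\bC[y]$ modulo $t$ is supported at the origin and has colength at most $14$. Then for every $i\geq1$ the cylinder
\[
 \big\{a\in t\cA\ :\ h(t,a(t))\equiv0 \bmod t^i\ \text{ for all }h\in I\big\}
\]
has codimension at least $i$ in $\cA$.
\end{lemma}

\begin{proof}
We work in $\cA/t^i\cA$.

\medskip\noindent\textit{Step 1: Degeneration to a monomial ideal.}
Choose rationally independent positive weights $v_1,v_2,v_3$. The terms of lowest weight of the elements of $\fa$ span a monomial ideal $\fb$ of the same colength as $\fa$. Choose $h_1,\dots,h_s\in I$ such that the lowest terms of their reductions modulo $t$ are monomials $\mu_1,\dots,\mu_s$ generating $\fb$.

After perturbing and rescaling, we may assume that the $v_k$ are integers and that these lowest terms are unchanged. Let $p_l$ be the weight of $\mu_l$, and choose an integer $L$ larger than all $v_k$ and all $p_l$. Modulo $t^i$, the expression
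\[
 h_l^\lambda(t,y)=\lambda^{-p_l}\,h_l(\lambda^Lt,\lambda^{v_1}y_1,\lambda^{v_2}y_2,\lambda^{v_3}y_3)
\]
is polynomial in $\lambda$, and $h_l^0=\mu_l$. Let $E^\lambda\subset t\cA/t^i\cA$ be defined by the conditions $h_l^\lambda(t,a(t))\equiv0$. The set in the statement is contained in $E^1$.

For $\lambda\neq0$, the formula $a_k^\lambda(t)=\lambda^{-v_k}a_k(\lambda^Lt)$ defines an isomorphism $E^1\to E^\lambda$. Since $a(0)=0$ and $L>v_k$, we have $a^\lambda\to0$ as $\lambda\to0$. Let $E'$ be an irreducible component of $E^1$. The closure of $\{(\lambda,a^\lambda):\lambda\neq0,\ a\in E'\}$ is irreducible of dimension $\dim E'+1$, and it meets the hyperplane $\lambda=0$. The intersection has dimension $\dim E'$ and lies in $E^0$. Hence $\dim E^1\leq\dim E^0$.

\medskip\noindent\textit{Step 2: The monomial case.}
Stratify $E^0$ by the orders $w_k\in\{1,\dots,i\}$ of the three coordinates of the arc. A stratum has codimension $w_1+w_2+w_3$. Suppose that this sum is less than $i$ for a nonempty stratum.

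Every monomial in $\fb$ has $w$-weight at least $i$. So no monomial of weight at most $w_1+w_2+w_3$ lies in $\fb$. By Lemma~\ref{lem:fifteen}, the colength of $\fb$ is at least $15$, a contradiction.
\end{proof}

\begin{remark}
The bound $14$ is optimal for this lemma. For the weights $(6,8,9)$, the monomials of weight at least $24$ span an ideal of colength $15$. The arcs with these orders have codimension $23$.
\end{remark}

\subsection{Smooth Branches}

\subsubsection{}
The graphs of arcs $a_1,\dots,a_j\in t\cA$ are $j$ smooth branches through the origin of $\bC^4$. Let $R_j$ be the image of the evaluation map
\[
 \bC[[t]][y]\to\bC[[t]]^j,\qquad h\mapsto\big(h(t,a_1),\dots,h(t,a_j)\big),
\]
and let $I_j$ be its kernel. Let $\delta(a_1,\dots,a_j)\leq\infty$ be the colength of $R_j$.

This colength is the least order of a $j\times j$ minor of the matrix whose entries are the monomials in $y$ evaluated at the arcs. In particular, $\delta\geq\ell$ is a closed condition on the arcs modulo $t^\ell$. The kernel of the surjection $R_{j+1}\to R_j$ consists of the values of $I_j$ at $a_{j+1}$. Therefore
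\begin{equation}\label{eq:step}
 \delta(a_1,\dots,a_{j+1})=\delta(a_1,\dots,a_j)+\min_{h\in I_j}\ord_t h(t,a_{j+1}).
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $2\leq m\leq15$, $e\geq1$ and $\ell\geq0$. The cylinder
\[
 W(e,\ell)=\big\{(a_1,\dots,a_m)\in(t^e\cA)^m\ :\ \delta(a_1,\dots,a_m)\geq\ell\big\}
\]
has codimension at least $\ell+5e$ in $\cA^m$.
\end{lemma}

\begin{proof}
Work modulo $t^M$, with $M\geq\max(e,\ell)$. The numbers $d_j=\min\big(\ell,\delta(a_1,\dots,a_j)\big)$ satisfy
\[
 0=d_1\leq d_2\leq\dots\leq d_m=\ell .
\]
They divide $W(e,\ell)$ into finitely many constructible pieces. Fix one piece and choose the arcs in order.

The first arc satisfies $3e$ conditions. Since $\delta(a_1,a_2)=\ord_t(a_2-a_1)$, the second arc agrees with the first modulo $t^{\max(e,d_2)}$. This imposes $3\max(e,d_2)\geq d_2+2e$ conditions.

Now let $2\leq j<m$ and suppose that $d_{j+1}>d_j$. Fix lifts of the first $j$ jets to arcs. Their $\delta$-invariant is $d_j$, which is finite, so $R_j$ is free of rank $j$ over $\bC[[t]]$. The image of $I_j$ modulo $t$ thus has colength $j\leq14$, and it is supported at the origin. By \eqref{eq:step} and Lemma~\ref{lem:contact}, the arc $a_{j+1}$ satisfies at least $d_{j+1}-d_j$ conditions.

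The total is at least $3e+(d_2+2e)+(\ell-d_2)=\ell+5e$.
\end{proof}

\subsection{Singular Branches}

\subsubsection{}
Fix positive integers $m_1,\dots,m_r$ with sum $m$. Put
\[
 \tO=\prod_{i=1}^r\bC[[t_i]],\qquad x=(t_1^{m_1},\dots,t_r^{m_r})\in\tO,\qquad Y=\tO^{\,3}.
\]
An element $y\in xY$ defines a parametrized germ $(x,y)$ in $\bC^4$ with $r$ branches, of multiplicities $m_i$. Let $\delta(y)\leq\infty$ be the colength of $\bC[[x]][y_1,y_2,y_3]$ in $\tO$.

\begin{proposition}\label{prop:ramified}
Let $2\leq m\leq15$ and $d\geq0$. Then $A=\{y\in xY:\delta(y)\geq d\}$ is a closed cylinder, and
\[
 \codim_YA\geq d-m+r+5 .
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Base change.}
Let $e$ be a common multiple of the $m_i$, and set $x=t^e$. The substitutions $t_i\mapsto\zeta t^{e/m_i}$, for $\zeta^{m_i}=1$, define an injection
\[
 \tO\otimes_{\bC[[x]]}\bC[[t]]\hookrightarrow\bC[[t]]^m .
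\]
Its determinant is a product of Vandermonde determinants. So its colength is
\[
 \sum_i\frac{e}{m_i}\binom{m_i}{2}=\frac{e(m-r)}2 .
\]
We thus have inclusions
\[
 Y\subset Y'=Y\otimes_{\bC[[x]]}\bC[[t]]=\bigoplus_{k=0}^{e-1}t^kY\subset\cA^m,
\]
and $Y'$ has codimension $3e(m-r)/2$ in $\cA^m$.

Base change multiplies lengths by $e$. Hence the $m$ arcs attached to $y$ have $\delta$-invariant $e\delta(y)+e(m-r)/2$. It follows that
\[
 A=Y\cap W,\qquad\text{where }W=W(e,\ell)\text{ and }\ell=ed+\frac{e(m-r)}2 .
\]
Choose $N$ with $eN\geq\max(e,\ell)$. Then $A$ is defined by closed conditions modulo $x^NY$, and $Y'\cap W$ by closed conditions modulo $x^NY'$.

\medskip\noindent\textit{Step 2: Comparison of codimensions.}
Put $\gamma=\codim_YA$. We claim that $Y'\cap W$ has codimension at most $e\gamma$ in $Y'$.

The image of $A$ in $Y/x^NY$ has dimension $D=\dim(Y/x^NY)-\gamma$. Choose a holomorphic immersion $\varphi$ of a small ball in $\bC^D$ into this image. Lift it to $Y$ by a linear section, and write
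\[
 \varphi(u)=\sum_k\varphi_k(u)\,b_k ,
\]
with finitely many $b_k\in Y$ and holomorphic functions $\varphi_k$. For $u_0,\dots,u_{e-1}\in\bC^D$, with $u_0$ small, define
\[
 \Phi(u_0,\dots,u_{e-1})=\sum_k\varphi_k\big(u_0+u_1t+\dots+u_{e-1}t^{e-1}\big)\,b_k\in Y'
\]
by Taylor expansion at $u_0$.

Let $h$ be one of the minors defining $W$. Then $h(\varphi(u))$ is a power series in $t$ whose coefficients are holomorphic in $u$, and its first $\ell$ coefficients vanish identically. It remains divisible by $t^\ell$ when a power series in $t$ is substituted for $u$. In the same way, the coordinates of $\Phi$ remain divisible by $t^e$. So $\Phi$ takes values in $Y'\cap W$.

The differential of $\Phi$ at the origin is $(u_k)\mapsto\sum_kt^k\,d\varphi_0(u_k)$. It is injective modulo $x^NY'$, by the decomposition $Y'=\bigoplus t^kY$. Thus the image of $Y'\cap W$ in $Y'/x^NY'$ has dimension at least $eD$, which proves the claim.

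\medskip\noindent\textit{Step 3: Conclusion.}
Combining the claim with Lemma~\ref{lem:smooth}, we find
\[
 e\gamma+\frac{3e(m-r)}2\ \geq\ \codim_{\cA^m}W\ \geq\ ed+\frac{e(m-r)}2+5e .
\]
Dividing by $e$ gives the result.
\end{proof}

\subsection{Jets of Curve Singularities}\label{sec:jets}

\subsubsection{}
We now remove the choice of coordinates. Let
\[
 \cJ=\prod_{i=1}^r\big(\bC[t_i]/t_i^N\big)^4
\]
be the space of jets of $r$ parametrized branches in $\bC^4$, with arbitrary origins. Fix $\mathbf m=(m_1,\dots,m_r)$ with sum $m\geq2$, an integer $d\geq1$, and $N>dm$. Let $\cJ(\mathbf m,d)\subset\cJ$ consist of the jets of germs whose branches have a common origin, have multiplicities $m_i$, and satisfy $\delta\geq d$.

We check that this is a locally closed condition on the jet. Let $(\cO,\fm)$ be the image in $\tO$ of the completed local ring of $\bC^4$. By Nakayama's lemma, the subspaces $\cO+\fm^k\tO$ decrease strictly until they reach $\cO$. So $\delta\geq d$ if and only if $\cO+\fm^d\tO$ has codimension at least $d$. Since $\fm^d\tO=\prod t_i^{dm_i}\bC[[t_i]]$, this is a rank condition on the jet.

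The set $\cJ(\mathbf m,d)$ is invariant under changes of coordinates in the source and in the target.

\begin{corollary}\label{cor:jets}
We have $\codim\cJ(\mathbf m,d)\geq4m-4$. If $m\leq15$, then also
\[
 \codim\cJ(\mathbf m,d)\geq d+r+1 .
\]
\end{corollary}

\begin{proof}
In each of the four coordinates, a common origin imposes $r-1$ conditions, and the multiplicities impose $m-r$ more. This gives the first bound.

For the second bound we may work near one jet. Choose linear coordinates $(x,y)$ such that $x$, minus its constant term, has order exactly $m_i$ on the $i$th branch. The jet of $x$ satisfies $m-1$ conditions. Fix such a jet, and reparametrize the branches so that $x=x_0+t_i^{m_i}$. This acts on the jets of $y$ by a linear automorphism.

The allowed $y$ are now the translates of the set $A$ of Proposition~\ref{prop:ramified} by constants in $\bC^3$. The total codimension is therefore at least
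\[
 (m-1)+(d-m+r+5)-3=d+r+1.\qedhere
\]
\end{proof}

\section{Dimension Estimate}\label{sec:dimension}

\subsection{Transversality of the Jet Map}

\subsubsection{}
Let $C\subset X_o$ be a versal cycle. Mark all points of $\Sigma$ which lie over singular points of $C$. Let $\cM$ be the deformation space of the marked map $f\colon\Sigma\to X_o$ in the family $X\to B$. The complex structure of $\Sigma$, the markings and the point of $B$ are all allowed to vary.

Write $T=T_{X_o}$. The map $H^1(C,T|_C)\to H^1(\Sigma,f^*T)$ is surjective. So, by versality, $T_oB$ surjects onto the obstruction space, and $\cM$ is smooth. Since $\deg f^*T=0$, Riemann--Roch gives
\begin{equation}\label{eq:dimM}
 \dim\cM=b+\chi(\cO_\Sigma)+\sum_qr_q .
\end{equation}

Trivialize the family near each singular point $q$, and choose local parameters at the markings. Taking jets defines a map
\[
 j\colon\cM\to\prod_q\cJ_q ,
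\]
where each $\cJ_q$ is a jet space as in \S\ref{sec:jets}, of large order $N$. Let $\mathbf m_q$ list the multiplicities of the branches at $q$. Define
\[
 \cM_C=j^{-1}\Big(\prod_q\cJ(\mathbf m_q,\delta_q)\Big).
\]
This locus does not depend on the choices of coordinates.

\begin{lemma}\label{lem:transverse}
At the point $f$, we have $\codim_{\cM}\cM_C\geq\sum_q\codim\cJ(\mathbf m_q,\delta_q)$.
\end{lemma}

\begin{proof}
Let $G$ be a product, indexed by $q$, of small neighbourhoods of the identity in the space of polynomial self-maps of $\bC^4$ of degree less than $N$. Composition defines a map
\[
 \alpha\colon G\times\cM\to\prod_q\cJ_q .
\]
By invariance, the preimage of $\prod\cJ(\mathbf m_q,\delta_q)$ under $\alpha$ is $G\times\cM_C$ near $(1,f)$. It therefore suffices to show that $\alpha$ is a submersion at this point.

The directions along $G$ give the jets of all local sections of $T|_C$. So we must realize every section $\eta$ of the skyscraper sheaf
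\[
 Q=\nu_*f^*T\big/\big(T|_C\big)
\]
by a first-order deformation of $f$.

By versality, there is $\beta\in T_oB$ whose Kodaira--Spencer class cancels the image of $\eta$ in $H^1(C,T|_C)$. On an open cover of $C$, choose lifts $\eta_i$ of $\eta$ to $\nu_*f^*T$, and lifts $\beta_i$ of $\beta$ to $T_X|_C$. The differences of the sections $\eta_i+\beta_i$ form a coboundary with values in $T|_C$. After correction by local sections of $T|_C$, these sections glue to a section of $f^*T_X$ lying over $\beta$.

This section is a first-order deformation of $f$ with fixed marked domain. In our trivializations, its image in $Q$ is $\eta$.
\end{proof}

\subsection{Singular Curves Move in Smaller Families}

\subsubsection{}
We can now prove the precise form of \eqref{eq:basic}.

\begin{theorem}\label{thm:dimension}
Let $C$ be a versal cycle with $k$ irreducible components and $s$ singular points.
\begin{enumerate}[(a)]
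\item If all points of $C$ have multiplicity at most $15$, then $\dim_f\cM_C\leq b+\chi(\cO_C)-s$.
\item Otherwise, $\dim_f\cM_C\leq b+k-44$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), combine \eqref{eq:dimM}, Lemma~\ref{lem:transverse} and Corollary~\ref{cor:jets}:
\[
 \dim_f\cM_C\leq b+\chi(\cO_\Sigma)+\sum_qr_q-\sum_q(\delta_q+r_q+1).
\]
By \eqref{eq:chi}, the right side is $b+\chi(\cO_C)-s$.

In case (b),each singular point lowers the dimension from $b+\chi(\cO_\Sigma)$ by at least
\begin{equation}\label{eq:crude}
 4m_q-4-r_q\geq3m_q-4>0 .
\end{equation}
One of these terms is at least $3\cdot16-4=44$, and $\chi(\cO_\Sigma)\leq k$.
\end{proof}

\begin{corollary}\label{cor:thin}
Let $U$ be the open set of versal $n$-admissible cycles, and put
\[
 W_n=U\cap\rho\big(P_n(X/B)\big).
\]
Then the singular curves in $W_n$ form a closed analytic subset of dimension less than $b+n$.
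\end{corollary}

\begin{proof}
The set $W_n$ is closed and analytic in $U$, by (P1) and Remmert's theorem. Let $C\in W_n$ be singular. By \eqref{eq:pairchi}, we have $\chi(\cO_C)\leq n$. In case (b) of Theorem~\ref{thm:dimension}, admissibility gives $k\leq n+43$. So $\dim_f\cM_C<b+n$ in both cases.

There are countably many choices for the topological type of $\Sigma$, the grouping of the markings, and the data $(\mathbf m_q,\delta_q)$. For each choice, the germs $\cM_C$ are germs of a single second countable analytic space of marked maps. The singular curves in $W_n$ are therefore covered by the images of countably many analytic spaces of dimension less than $b+n$.
\end{proof}

\subsection{The Limit of the Estimate}\label{sec:limit}

Some bound on the multiplicity is necessary in Theorem~\ref{thm:dimension}(a). Suppose that $C$ is a versal cycle whose only singularity consists of $31$ smooth branches with general tangent directions.

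The tangent directions are $31$ general points of $\bP^3$, with Hilbert function $1,4,10,20,31,31,\dots$. Hence
\[
 \delta=30+27+21+11=89 .
\]
Keeping the branches concurrent imposes $4\cdot30-31=89$ conditions. So these singular curves move in dimension
\[
 b+\chi(\cO_\Sigma)-89=b+\chi(\cO_C).
\]
They form a further component of $\rho(P_n(X/B))$, for $n=\chi(\cO_C)$, unless they lie in a still larger family of singular curves. In either case a dimension count cannot exclude them from the virtual class. If $C$ is irreducible and rational, this happens in genus $89$.

\section{The Correspondence \& Applications}\label{sec:proof}

\subsection{The Locus of Smooth Curves}

\subsubsection{}
Let $C\subset X_o$ be a smooth curve with normal bundle $N$, and put $n=\chi(\cO_C)$. Call $C$ \emph{regular} if $T_oB\to H^1(C,N)$ is surjective. Versal curves are regular.

The volume form gives an isomorphism $\theta\colon\det N\to K_C$, so $\chi(N)=n$. Near the pair $\cO\to\cO_C$, the space $P_n(X/B)$ is the relative Douady space. If $C$ is regular, this space is smooth of dimension $b+n$. Property (P3) then defines a sign $\epsilon(C,X/B)$.

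\begin{lemma}\label{lem:sign}
The sign $\epsilon(C,X/B)$ depends only on the topological type of $C$.
\end{lemma}

\begin{proof}
We deform to the normal cone, as in \cite[\S\S5.5 and 6.3]{KT}.

First we observe that the sign is constant in any connected holomorphic family of such situations over a smooth parameter space $S$. Indeed, regard $S$ as a further factor of the base. Near the given curves, the space of pairs is then smooth of the expected dimension and submersive over $S$. Its sign is locally constant by (P3), and it equals the sign on each slice by (P2). The same argument shows that the sign is unchanged by pulling $X$ back along a projection $B\times\bC^k\to B$.

Put $V=T_oB$. The normal bundle $\cN$ of $C$ in the total space $X$ is an extension
\[
 0\to N\to\cN\to V\otimes\cO_C\to0,
\]
whose class is the Kodaira--Spencer map $V\to H^1(C,N)$. Deform $C\subset X$ and $o\in B$ to their normal cones simultaneously, with parameter $s$, and multiply the volume form by $s^{-3}$. This joins $X\to B$ to the family $\Tot(\cN)\to V$. The bundle $\cN$ does not change, so $C$ stays regular.

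It remains to compare these linear families. After adding trivial directions, we may assume that they have the same $V$. For a fixed topological type, the triples $(C,N,\theta)$ form a smooth irreducible algebraic stack. The extensions of $V\otimes\cO_C$ by $N$ form a vector bundle stack over it, which is again smooth and irreducible. Regularity is a Zariski open condition, so the regular extensions form a connected stack. Applying the first observation on smooth charts completes the proof.
\end{proof}

We denote this sign by $\epsilon_\tau$. If $C$ is connected of genus $g$, we write $\epsilon_g$.

\subsection{Proofs of the Main Results}

\subsubsection{}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the notation of Corollary~\ref{cor:thin}. Over $U$, the map $\rho$ factors through a proper map to $W_n$. So the left side of \eqref{eq:main} is the image of a class
\[
 \xi\in H^{\BM}_{2(b+n)}(W_n;\bZ).
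\]
By \eqref{eq:pairchi}, the smooth curves in $W_n$ lie in the loci $S_\tau$ with $\chi(\tau)\leq n$. Each $S_\tau$ is a manifold of dimension $b+\chi(\tau)$, and it is open in $U$. It follows from Corollary~\ref{cor:thin} that $\dim W_n\leq b+n$. It also follows that the irreducible components of dimension $b+n$ are the closures of the connected components of the $S_\tau$ with $\chi(\tau)=n$.

Hence $\xi$ is a locally finite integral combination of these components, and its coefficients can be computed on the $S_\tau$. By \eqref{eq:pairchi}, the only pair over a curve $C\in S_\tau$ with $\chi(\tau)=n$ is $\cO\to\cO_C$. So $\rho$ is an isomorphism over $S_\tau$, and the coefficient is $\epsilon_\tau$ by Lemma~\ref{lem:sign}.
\end{proof}

\subsubsection{}
\begin{proof}[Proof of Corollary~\ref{cor:gwpt}]
An irreducible reduced cycle is $(1-g)$-admissible when $g\leq43$. The smooth irreducible curves with $\chi(\cO_C)=1-g$ are those of genus $g$. So the left side is $\epsilon_g[\overline{S_g}]$ by Theorem~\ref{thm:main}.

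A stable map with smooth connected domain and reduced cycle is the normalization of its image. Over the versal cycles, such maps of genus $g$ form a manifold of dimension $b+1-g$. By \eqref{eq:crude}, the embeddings are dense in this manifold. Thus $\rho_{\mathrm{GW}}$ maps the main component onto $\overline{S_g}$ with degree one.
\end{proof}

\subsubsection{}
\begin{proof}[Proof of Corollary~\ref{cor:count}]
By the local form of Proposition~\ref{prop:reglue}, the family extends near $C$ to a holomorphic family $X'\to B\times\Delta$ in which $C$ is versal. Fix any such extension.

The cycle $C$ is isolated in the fibre of $\cZ(X'/B\times\Delta)\to\Delta$ over $0$. So this map is finite near $C$. The locus $\overline{S_g}$ has pure dimension
\[
 b+\dim\Delta+1-g=\dim\Delta .
\]
By (P2) and Theorem~\ref{thm:main}, the contribution of $C$ is $\epsilon_g$ times the local degree of $\overline{S_g}\to\Delta$ at $C$.

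The boundary $\overline{S_g}\setminus S_g$ has smaller dimension, so it misses a general fibre. The local degree is therefore the number of smooth curves of genus $g$ near $C$ in the family over $B\times\{v\}$, for a general small $v$.
\end{proof}

\subsection{Arbitrary Enumeration Problems}\label{sec:universal}

\subsubsection{}
Finally, we remove the versality hypothesis. The classes $\rho_*[P_n]^{\vir}$ pair with $H_c^{2n}(\cZ_{(n)}/\CY_4)$ to give the stable pair invariants of enumeration problems.

Consider a family $X\to B\times\Delta$, where $B$ is a finite simplicial complex and $\Delta$ is an open ball in $\bC^v$. Let $U$ be the open set of $\Delta$-versal $n$-admissible cycles, and let $W_n\subset U$ be the image of the space of stable pairs. The orientation of $\Delta$ gives an identification
\[
 H^{\BM}_{2n}(W_n/B\times\Delta)=H^{\BM}_{2(n+v)}(W_n/B).
\]
For $o\in B$, write $S_{\tau,o}$ for the locus $S_\tau$ of the slice over $\{o\}\times\Delta$.

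\begin{theorem}\label{thm:universal}
There is a unique class $\sigma_n\in H^{\BM}_{2(n+v)}(W_n/B;\bZ)$ whose restriction over each $o\in B$ is
\[
 \sum_{\chi(\tau)=n}\epsilon_\tau\big[\overline{S_{\tau,o}}\big].
\]
Every problem $\alpha\in H_c^{2n}(\cZ_{(n)}/\CY_4)$ has a representative supported in such a set $U$. For any such representative, the stable pair invariant of $\alpha$ equals $\langle\sigma_n,\alpha|_{W_n}\rangle$.
\end{theorem}

\begin{proof}
Let $\pi\colon W_n\to B$ be the projection, and put $D=2(n+v)$. By the proof of Theorem~\ref{thm:main}, the fibres of $\pi$ have real dimension at most $D$. So $R\pi_!\bZ$ is concentrated in degrees at most $D$, and
\[
 H^{\BM}_D(W_n/B)=\operatorname{Hom}\big(R\pi_!\bZ[D],\bZ_B\big)=\operatorname{Hom}\big(R^D\pi_!\bZ,\bZ_B\big).
\]
A map of sheaves is determined by its stalks. Hence a class in this group is determined by its restrictions to the fibres, which proves uniqueness.

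The pushforward of $[P_n]^{\vir}$ to $W_n$ has the required restrictions, by (P2) and the proof of Theorem~\ref{thm:main}. So $\sigma_n$ exists and equals this pushforward. This gives the formula for the invariant. The representatives exist by Proposition~\ref{prop:versalrep}.
\end{proof}

\end{document}
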